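\documentclass{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cases}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\rho_\ep}
\newcommand{\ue}{u_\ep}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tP}{\widetilde P_\ep}
\newcommand{\tW}{\widetilde W_\ep}
\newcommand{\wto}{\rightharpoonup}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the hard congestion limit\\
for the dissipative Aw-Rascle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{small}
\begin{abstract}
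We give a short proof of the hard congestion limit for the one-dimensional
dissipative Aw-Rascle system, studied by Chaudhuri, Navoret, Perrin and
Zatorska. In mass coordinates the desired velocity does not depend on time, and
the limit is given by a convex envelope. Convergence then follows from one $L^2$
estimate and one energy identity, without compensated compactness and without a
one-sided Lipschitz bound on the approximate velocities. Three uniform bounds
contained in the original statement are false under its hypotheses. We give
counterexamples to them and prove them under additional conditions. The other
conclusions are proved under the original hypotheses.
\end{abstract}
\end{small}

\section{Introduction}

This paper is concerned with the limit $\ep\to0$ in the dissipative Aw-Rascle
system
\begin{subnumcases}{\label{eq:AR}}
\pt\re+\px(\re\ue)=0,\\
\pt(\re w_\ep)+\px(\re\ue w_\ep)=0,
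\end{subnumcases}
on the torus $\T=\R/L\mathbb Z$. Here $\re$ is the density and $\ue$ the
velocity. The desired velocity is $w_\ep=\ue+\px p_\ep(\re)$, where
\begin{equation}\label{def:p}
p_\ep(\rho)=\ep\frac{\rho^\gamma}{(1-\rho)^\beta},\qquad \gamma\ge0,\quad\beta>1 .
\end{equation}
The system has two interpretations.

\textbf{Traffic.} It is a variant of the model of Aw and Rascle \cite{AR} and
Zhang \cite{Zhang} in which drivers react to the gradient of the density.
Singular offsets were introduced in \cite{BDDR} to keep the density below its
maximal value.

\textbf{Suspensions.} In the unknowns $(\re,\ue)$, it is a pressureless
Navier-Stokes system with viscosity $\re^2p_\ep'(\re)$. Such a viscosity
describes lubrication forces between grains \cite{LM}.

\bigskip

The expected limit is the free-congested system
\begin{subnumcases}{\label{eq:limit}}
\pt\rho+\px(\rho u)=0,\\
\pt(\rho u+\px\pi)+\px\big((\rho u+\px\pi)u\big)=0,\\
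0\le\rho\le1,\quad \pi\ge0,\quad(1-\rho)\pi=0 .\label{eq:constraint}
\end{subnumcases}
The limit passage is the subject of the paper \cite{CNPZ} by Chaudhuri, Navoret,
Perrin and Zatorska. Their argument rests on a one-sided Lipschitz bound on
$\ue$ and on compensated compactness. Power-law offsets are treated in
\cite{Mehmood}, under a bound on $\px w_\ep$ at the initial time, and in
\cite{CMPZ}, by means of duality solutions; see also the survey \cite{Zat}.

Independently of any viscous approximation, Perrin and Westdickenberg \cite{PW}
solved \eqref{eq:limit} by projecting the free motion on a convex set of
monotone maps. This extends the convex envelope formula for sticky particles
\cite{ERS,BG,NS,CSW}. Perrin \cite{Perrin} recently obtained this type of
dynamics from a particle system, together with the Oleinik inequality and the
sign of the pressure.

\bigskip

Our proof compares the solution of \eqref{eq:AR} directly with the solution
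given by the projection formula. Let $X_\ep(t,y)$ be the position of the
particle with mass label $y$. Then \eqref{eq:AR} is a first order equation,
\[
\pt X_\ep+\py P_\ep=W_\ep(y),
\]
in which $P_\ep$ is a positive, decreasing function of $\py X_\ep$. The limit
solves an equation of the same form. Subtracting the two and multiplying by the
difference of the positions proves convergence. The entropy conditions are then
read off from the formula for the limit.

The formula is that of \cite{NS,PW}, adapted to the torus, and we prove the
properties that we need. The $L^2$ comparison and the use of an energy identity
to obtain strong convergence are classical for monotone evolution equations
\cite{Brezis}. A vanishing viscosity limit in first order form was carried out
for a single particle by Maury \cite{Maury}. We have not found this comparison
for \eqref{eq:AR} in the literature.

The convergence theorem \cite[Theorem 2.2]{CNPZ} cannot be proved exactly as it
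is stated in the arXiv version of September 2022, to which all our citations
refer. Three of its assertions are false under its hypotheses: the bound on the
potential in $L^\infty_tH^1_x$, the inequality $\px\ue\le1/t$, and the weak-*
convergence of $\ue$ in $L^\infty$. We prove the convergence to a weak solution
and both entropy conditions for the limit under the original hypotheses. We
prove the three remaining assertions under additional hypotheses, and show by
examples that they fail otherwise.

\bigskip

The results are stated in Section~\ref{Sec:2}. In Section~\ref{Sec:3} we
construct the solutions for fixed $\ep$, and in Section~\ref{Sec:4} we derive
the uniform estimates. Section~\ref{Sec:5} contains the limit passage. The
counterexamples are in the Appendix.

\section{Approximation and main results}\label{Sec:2}

As in \cite{CNPZ}, we add to $p_\ep$ the term
$\varphi_\ep(\rho)=\frac{\ep}{\alpha-1}\rho^{\alpha-1}$, with
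$\alpha\in(0,\frac12)$, and set
\[
\lambda_\ep(\rho)=\rho^2\big(p_\ep'(\rho)+\varphi_\ep'(\rho)\big),\qquad
\pi_\ep(\rho)=\int_0^\rho\frac{\lambda_\ep(s)}{s}\,ds .
\]
Then $\re w_\ep=\re\ue+\px\pi_\ep(\re)$, and for regular solutions
\eqref{eq:AR} is equivalent to
\begin{subnumcases}{\label{eq:NS}}
\pt\re+\px(\re\ue)=0,\\
\pt(\re\ue)+\px(\re\ue^2)-\px\big(\lambda_\ep(\re)\px\ue\big)=0 .
\end{subnumcases}
The power series of $(1-\rho)^{-\beta}$ has positive coefficients, so
$\lambda_\ep$ is increasing. The behaviour at $\rho=0$ and $\rho=1$ gives
\begin{equation}\label{eq:asymp}
\pi_\ep(\rho)\asymp(1-\rho)\lambda_\ep(\rho)\asymp
\frac{\ep\rho^\alpha}{(1-\rho)^\beta},\qquad 0<\rho<1,
\end{equation}
with constants depending only on $\alpha,\beta,\gamma$. The first result is
\cite[Theorem 2.1]{CNPZ}.

\begin{thm}\label{thm:1}
Fix $\ep>0$ and let $\re^0,\ue^0\in H^3(\T)$, with $0<\re^0<1$. For every $T>0$,
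system \eqref{eq:NS} has a unique solution with these initial data such that
$0<\re<1$ and
\begin{equation}\label{eq:class}
\re\in C([0,T];H^3(\T)),\qquad \ue\in C([0,T];H^3(\T))\cap L^2(0,T;H^4(\T)).
\end{equation}
\end{thm}

By a weak solution of \eqref{eq:limit} with datum $(\rho^0,u^0,\pi^0)$ we mean a
triple satisfying \eqref{eq:constraint} a.e., with
$\sqrt\rho\,u\in L^\infty_tL^2_x$ and $\pi\in L^\infty_tH^1_x$, such that
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_\T q\,(\pt\phi+u\px\phi)\,dx\,dt+\int_\T q^0\phi(0,\cdot)\,dx=0
\qquad\forall\,\phi\in C^1_c([0,T)\times\T),
\end{equation}
both for $(q,q^0)=(\rho,\rho^0)$ and for
$(q,q^0)=(\rho u+\px\pi,\ \rho^0u^0+\px\pi^0)$.

\begin{thm}\label{thm:2}
Let $T>0$. For $\ep\in(0,1]$, let $(\re,\ue)$ be as in Theorem~\ref{thm:1}, and
assume that
\begin{align}
&\|\sqrt{\re^0}\,\ue^0\|_{L^2_x}+\|\px\pi_\ep(\re^0)\|_{L^2_x}
+\max_\T\big(\lambda_\ep(\re^0)\px\ue^0\big)\le C,\label{hyp:1}\\
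&0<\underline M\le M_\ep:=\int_\T\re^0\,dx\le\overline M<L .\label{hyp:2}
\end{align}
Here and below, the constants are independent of $\ep$.
\begin{enumerate}
\item On $[0,T]\times\T$ we have
\[
\re\le1-c\,\ep^{1/\beta},\qquad \pi_\ep(\re)\le C,\qquad
\|\lambda_\ep(\re)\px\ue\|_{L^1_{t,x}}\le C,
\]
and $\pi_\ep(\re)$ differs by at most $C\ep$ from a function bounded in
$L^\infty_tH^1_x$. For convex $S\in C^1(\R)$,
\begin{equation}\label{eq:ent-ep}
\pt(\re S(\ue))+\px(\re\ue S(\ue))
-\px\big(S'(\ue)\lambda_\ep(\re)\px\ue\big)\le0\quad\text{in }\mathcal D'.
\end{equation}

\item Suppose that $\re^0\wto\rho^0$, $\re^0\ue^0\wto\rho^0u^0$ and
$\px\pi_\ep(\re^0)\wto\px\pi^0$ in $L^2(\T)$. There is a weak solution
$(\rho,u,\pi)$ of \eqref{eq:limit} with datum $(\rho^0,u^0,\pi^0)$ such that,
for the whole family,
\begin{align*}
&\re\wto\rho,\quad\pi_\ep(\re)\wto\pi&&\text{weakly-* in }L^\infty((0,T)\times\T),\\
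&\re\ue\to\rho u,\quad\re\ue^2\to\rho u^2&&\text{in }\mathcal D',\\
&\lambda_\ep(\re)\px\ue\wto\Lambda&&\text{weakly-* in }\mathcal M((0,T)\times\T),
\end{align*}
where $\Lambda=-\pt\pi-\px(\pi u)\le0$. It satisfies the Oleinik condition
\begin{equation}\label{eq:Oleinik}
\px u\le\frac{1-\rho}{t}\le\frac1t\quad\text{in }\mathcal D'.
\end{equation}
For each convex $S\in C^1(\R)$ there is a Radon measure $\Lambda_S$ such that
\begin{equation}\label{eq:ent}
\pt(\rho S(u))+\px(\rho uS(u))+\px\Lambda_S\le0\quad\text{in }\mathcal D',
\qquad|\Lambda_S|\le\mathrm{Lip}_S|\Lambda| .
\end{equation}

\item[3a.] If in addition
\begin{equation}\label{hyp:w}
\|\sqrt{\re^0}\,w_\ep^0\|_{L^2_x}\le C,
\end{equation}
then $\pi_\ep(\re)$ is bounded in $L^\infty_tH^1_x$. Its convergence in part 2
then holds weakly-* in this space.

\item[3b.] Let $\underline\lambda_\ep>0$ be a lower bound for $\lambda_\ep(\re)$
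on $[0,T]\times\T$. If in addition
\begin{equation}\label{hyp:A}
\max_\T\big(\lambda_\ep(\re^0)\px\ue^0\big)\le A\,\underline\lambda_\ep,
\end{equation}
then $\px\ue\le A$ and $\ue$ is bounded in $L^\infty((0,T)\times\T)$. In part 2,
every weak-* limit point $\bar u$ of $\ue$ then satisfies $\px\bar u\le A$ and
equals $u$ a.e.\ on $\{\rho>0\}$.
\end{enumerate}
\end{thm}

In \eqref{eq:ent}, $\mathrm{Lip}_S$ is the essential supremum of $|S'(u)|$ on
$\{\rho>0\}$. The velocity $u$ is bounded on every strip $\{t>\tau\}$ with
$\tau>0$, and the estimate also holds there with the corresponding finite
constant.

\begin{prop}\label{prop:false}
For each of the following properties there are smooth data that have this
property and satisfy \eqref{hyp:1}, \eqref{hyp:2}, the assumptions of part 2,
and $\sup_\ep\max\re^0<1$:
\begin{enumerate}
\item[(i)] $\|\ue\|_{L^\infty((0,T)\times\T)}\to\infty$;
\item[(ii)] for every $\ep$, we have $\px\ue>1/t$ at some point of
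$(0,T]\times\T$;
\item[(iii)] $\|\pi_\ep(\re)\|_{L^\infty_tH^1_x}\to\infty$.
\end{enumerate}
\end{prop}

\begin{rmk}[Comparison with the original statement]
The hypotheses of \cite[Theorem 2.2]{CNPZ} are those of parts 1 and 2, together
with $\re^0\le1-C_0\ep^{1/(\beta-1)}$, which we do not need. Our bound on $\re$
implies theirs, since $\ep^{1/\beta}\ge\ep^{1/(\beta-1)}$. Parts 1 and 2 contain
their conclusions except for the three refuted by Proposition~\ref{prop:false};
the convergence of $\ue$ is replaced by that of $\re\ue$ and $\re\ue^2$. Under
\eqref{hyp:w} and \eqref{hyp:A} with $A=1/T$, all their conclusions hold, with
$\bar u$ as the limit velocity.
\end{rmk}

\begin{rmk}[The additional hypotheses]
Both are implicit in \cite{CNPZ}. Proposition 4.1 there assumes \eqref{hyp:w}.
The proof of Lemma 4.4 there omits a factor $1/\underline\lambda_\ep$ at $t=0$,
and restoring it leads to a condition of the form \eqref{hyp:A}. Analogous
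conditions are assumed in \cite{CMPZ}. That paper and \cite{Zat} state the
one-sided bound in the form $\px\ue\le C$, as in part 3b.
\end{rmk}

\section{Proof of Theorem \ref{thm:1}, smooth solutions for fixed $\ep$}
\label{Sec:3}

In this section we drop the index $\ep$ from the unknowns.

\subsection{Mass coordinates and local solutions}

Define the trajectories $X(t,y)$, $y\in\R$, by
\[
\int_0^{X(0,y)}\rho^0\,dx=My,\qquad\pt X=u(t,X).
\]
Then $X(t,y+1)=X(t,y)+L$. The continuity equation says that
$\rho(t,X)\,\py X=M$, that is, $\rho\,dx=M\,dy$. We introduce the $1$-periodic
functions
\[
v=\py X,\qquad U=u(t,X),\qquad P=\frac1M\,\pi_\ep(\rho)(t,X),\qquad
V=\frac1M\big(\lambda_\ep(\rho)\px u\big)(t,X),
\]
and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar
product of $L^2(0,1)$. System \eqref{eq:NS} becomes
\begin{equation}\label{eq:Lag}
\pt v=\py U,\qquad\pt U=\py V,\qquad V=a(v)\py U,\qquad
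a(v):=\frac{\lambda_\ep(M/v)}{Mv}.
\end{equation}
The function $a$ is smooth, positive and decreasing on $(M,\infty)$. Since
$\lambda_\ep=\rho\pi_\ep'$, we have $\pt P=-V$. Hence $U+\py P$, which is the
desired velocity, is independent of time:
\begin{equation}\label{eq:W}
U+\py P=W(y).
\end{equation}

Conversely, a solution of \eqref{eq:Lag} with $v>M$ determines $X$, and so a
solution of \eqref{eq:NS}. In both directions $X-Ly\in C_tH^4_y$, so the change
of variables preserves the class \eqref{eq:class}. It is therefore enough to
solve \eqref{eq:Lag}.

Let $E_\tau=C([0,\tau];H^3)\cap L^2(0,\tau;H^4)$, with $\tau\le1$. We use the
following standard linear fact, obtained by Galerkin approximation and energy
estimates on $U$ and $\py^3U$. If $a_0\in H^3$ is positive, $U^0\in H^3$ and
$f\in L^2(0,\tau;H^3)$, then $\pt U=\py(a_0\py U+f)$, $U(0)=U^0$, has a unique
solution in $E_\tau$, and
\[
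\|U\|_{E_\tau}\le C\big(\|U^0\|_{H^3}+\|f\|_{L^2_tH^3_y}\big),
\]
where $C$ depends only on $\min a_0$ and $\|a_0\|_{H^3}$.

Given $\widehat U\in E_\tau$, apply this with
\[
a_0=a(v^0),\qquad f=\big(a(\hat v)-a_0\big)\py\widehat U,\qquad
\hat v=v^0+\int_0^t\py\widehat U\,ds .
\]
We have $\|\hat v-v^0\|_{L^\infty_tH^3_y}\le\sqrt\tau\,\|\widehat U\|_{E_\tau}$,
and $H^3$ is an algebra. So, on a ball of $E_\tau$, both $f$ and its Lipschitz
constant with respect to $\widehat U$ are $O(\sqrt\tau)$. Thus
$\widehat U\mapsto U$ is a contraction of any large ball if $\tau$ is small.
This gives uniqueness and local existence. The solution continues as long as
$v$ stays in a compact subset of $(M,\infty)$ and $(v,U)$ is bounded in $H^3$.

\subsection{Energy estimate and bounds on the density}

Multiplying the equation for $U$ by $U$, we obtain
\begin{equation}\label{eq:energy}
\|U(t)\|^2+2\int_0^t\!\!\int_0^1a(v)|\py U|^2\,dy\,ds=\|U(0)\|^2 .
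\end{equation}
By \eqref{eq:W}, it follows that $\|\py P(t)\|\le K:=\|W\|+\|U(0)\|$. As in
\cite{Kanel,MV}, such a bound controls the density from both sides.

\begin{lem}\label{lem:bounds}
There is $c>0$, depending only on $K,M,L,\alpha,\beta,\gamma$, such that
\[
\min\big\{1,c\,\ep^{1/(1-2\alpha)}\big\}\le P\le \pi_\ep(M/L)/M+K .
\]
In particular, $v$ stays in a fixed compact subset of $(M,\infty)$.
\end{lem}

\begin{proof}
Let $\mu=\min P(t,\cdot)$. Since $\min\rho(t,\cdot)\le M/L<1$, we have
\begin{equation}\label{eq:minP}
\mu\le\pi_\ep(M/L)/M,
\end{equation}
and the upper bound follows. If $\mu\le1$, then $P\le(1+K)\mu$ on an interval of
length $\mu^2$ containing a minimum point. By \eqref{eq:asymp},
$v\ge c(\ep/P)^{1/\alpha}$. Therefore
\[
L=\int_0^1v\,dy\ge c\,\ep^{1/\alpha}\mu^{2-1/\alpha},
\]
which is the lower bound because $\alpha<\frac12$. Finally, $\pi_\ep$ is an
increasing bijection from $(0,1)$ onto $(0,\infty)$.
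\end{proof}

\subsection{Further regularity estimates}

Following \cite{CDNP,CNPZ}, we estimate the active potential $V$. By
\eqref{eq:Lag},
\begin{equation}\label{eq:V}
\pt V=a(v)\py^2V+b(v)V^2,\qquad b:=a'/a^2\le0 .
\end{equation}
We have $V\in C_tH^2_y\cap L^2_tH^3_y$ and $\pt V\in L^2_tH^1_y$, which
justifies the computations below. The constants here may depend on $\ep$, on
$T$ and on the data.

Multiply \eqref{eq:V} by $-\py^2V$. Since $U$ is periodic, $V(t,\cdot)$ vanishes
somewhere, and so $\|V\|_{L^\infty}\le\|\py V\|$. Hence
\[
\frac d{dt}\|\py V\|^2+c\|\py^2V\|^2\le C\|V^2\|^2\le C\|V\|^2\|\py V\|^2 .
\]
By \eqref{eq:energy}, $\|V\|^2$ is integrable in time. Gronwall's lemma bounds
$V$ in $L^\infty_tH^1_y\cap L^2_tH^2_y$. As $\pt P=-V$, the functions $P$ and
$v$ are bounded in $L^\infty_tH^2_y$.

Next, differentiate \eqref{eq:V} once and multiply by $-\py^3V$:
\[
\frac d{dt}\|\py^2V\|^2+c\|\py^3V\|^2
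\le C\|\py a(v)\|_{L^\infty}^2\|\py^2V\|^2+C\|\py(b(v)V^2)\|^2
\le C\big(1+\|\py^2V\|^2\big).
\]
Thus $V$ is bounded in $L^\infty_tH^2_y\cap L^2_tH^3_y$. It follows that $P$
and $v$ are bounded in $L^\infty_tH^3_y$. So is $U$, since $\py U=V/a(v)$. The
solution is global, and Theorem~\ref{thm:1} is proved. \qed

\section{Estimates uniform in $\ep$}\label{Sec:4}

We now restore the index $\ep$ and assume \eqref{hyp:1} and \eqref{hyp:2}.

\subsection{Estimates on the potential and on the viscous stress}

By \eqref{eq:energy} and \eqref{eq:minP},
\begin{equation}\label{eq:unif}
\|U_\ep(t)\|+\|\sqrt{\lambda_\ep(\re)}\,\px\ue\|_{L^2_{t,x}}\le C,\qquad
\min_yP_\ep(t,y)\le C\ep .
\end{equation}
The weak maximum principle applied to \eqref{eq:V}, where $b\le0$, gives
\begin{equation}\label{eq:max}
\lambda_\ep(\re)\px\ue\le\max_\T\big(\lambda_\ep(\re^0)\px\ue^0\big).
\end{equation}
The hypotheses do not bound $W_\ep$ in $L^2$, because $\py P_\ep(0)$ may be
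large where $\re^0$ is small. But $P_\ep(0)$ itself is small there, so we
subtract that part. Set
\[
r_\ep(y)=\min\big\{P_\ep(0,y),\ \pi_\ep(\tfrac12)/M_\ep\big\},\qquad
\tP=P_\ep-r_\ep,\qquad\tW=W_\ep-\py r_\ep .
\]

\begin{lem}\label{lem:trunc}
We have
\begin{equation}\label{eq:main}
\pt X_\ep+\py\tP=\tW,\qquad 0\le r_\ep\le C\ep,\qquad
\|\tW\|+\|\py\tP(t)\|+\|P_\ep(t)\|_{L^\infty}\le C .
\end{equation}
\end{lem}

\begin{proof}
The equation is \eqref{eq:W}. Since $\px\pi_\ep(\re)=\re\py P_\ep$ along
trajectories,
\[
M_\ep\|\py\tP(0)\|^2
=\int_{\{\re^0>1/2\}}\frac{|\px\pi_\ep(\re^0)|^2}{\re^0}\,dx\le C .
\]
With \eqref{eq:unif}, this bounds first $\tW=U_\ep(0)+\py\tP(0)$, then
$\py\tP=\tW-U_\ep$, and then $P_\ep$.
\end{proof}

\begin{lem}\label{lem:small}
We have $\|\lambda_\ep(\re)\px\ue\|_{L^1_{t,x}}\le C$ and
\begin{equation}\label{eq:small}
(1-\re)\pi_\ep(\re)\le C\ep^{1/\beta},\qquad
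\|(1-\re)\lambda_\ep(\re)\px\ue\|_{L^1_{t,x}}
+\|\pi_\ep(\re)\px\ue\|_{L^1_{t,x}}\le C\ep^{1/(2\beta)} .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:asymp} and \eqref{eq:main},
\[
(1-\re)^2\lambda_\ep(\re)\asymp(1-\re)\pi_\ep(\re)
\le C\ep^{1/\beta}\pi_\ep(\re)^{1-1/\beta}\le C\ep^{1/\beta}.
\]
The Cauchy-Schwarz inequality, \eqref{eq:unif} and \eqref{eq:asymp} then give
\eqref{eq:small}. It remains to bound $\re\lambda_\ep(\re)\px\ue$ in
$L^1_{t,x}$, that is, $V_\ep$ in $L^1_{t,y}$. By \eqref{eq:max}, $V_\ep\le C$.
Hence $|V_\ep|\le2C-V_\ep=2C+\pt P_\ep$, and $P_\ep$ is bounded.
\end{proof}

\begin{proof}[Proof of parts 1 and 3a of Theorem \ref{thm:2}]
The bound on $\pi_\ep(\re)$ is in \eqref{eq:main}. By \eqref{eq:asymp}, it
implies $1-\re\ge c\,\ep^{1/\beta}$. As $\re<1$, a bound in $H^1_y$ implies a
bound in $H^1_x$. So $M_\ep\tP$, viewed as a function of $(t,x)$, is bounded in
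$L^\infty_tH^1_x$. Under \eqref{hyp:w}, $\|W_\ep\|\le C$, and the same is true
of $M_\ep P_\ep$. Finally, for $S\in C^2$ the left-hand side of
\eqref{eq:ent-ep} equals $-S''(\ue)\lambda_\ep(\re)|\px\ue|^2$. The case
$S\in C^1$ follows by mollifying $S$.
\end{proof}

\subsection{One-sided Lipschitz condition under \eqref{hyp:A}}\label{Sec:OSL}

This subsection is needed only for part 3b. By \eqref{eq:max} and
\eqref{hyp:A}, $\px\ue\le A$. Periodicity gives $\|\px\ue(t)\|_{L^1_x}\le2AL$.
By \eqref{eq:unif}, $|\ue(t,\cdot)|\le C$ at some point. Hence $\ue$ is bounded
in $L^\infty_tW^{1,1}_x$, and in particular in $L^\infty_{t,x}$.

\begin{rmk}
Since $\lambda_\ep\ge c\,\pi_\ep$, condition \eqref{hyp:A} can be checked on the
data. Under \eqref{hyp:w}, Lemma~\ref{lem:bounds} allows
$\underline\lambda_\ep=c\,\ep^{1/(1-2\alpha)}$. By $\pt P_\ep=-V_\ep$ and
\eqref{eq:max}, one may also take
$\underline\lambda_\ep=c\,[\min\pi_\ep(\re^0)-T\max(\lambda_\ep(\re^0)\px\ue^0)]$
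when this is positive.
\end{rmk}

\section{Passage to the limit $\ep\to0$}\label{Sec:5}

From now on the assumptions of part 2 are in force, and letters without an index
refer to the limit.

We begin with the data. We have $M_\ep\to M=\int_\T\rho^0\,dx\in(0,L)$. The
functions $M_\ep^{-1}\int_0^x\re^0$ converge locally uniformly to
$M^{-1}\int_0^x\rho^0$. Hence their inverses $X_\ep(0)$ converge a.e.\ and in
$L^2(0,1)$ to the generalized inverse $X^0$ of the limit. Since
$0\le\rho^0\le1$, the function $Z^0=X^0-My$ is nondecreasing.

For $\phi\in C^1(\T)$, integration by parts gives
$\langle\py r_\ep,\phi(X_\ep(0))\rangle=O(\ep)$. So every weak limit point $W$
of $\tW$ in $L^2$ satisfies
\begin{equation}\label{eq:data}
M\langle W,\phi(X^0)\rangle=\int_\T(\rho^0u^0+\px\pi^0)\,\phi\,dx .
\end{equation}
This determines $W$, because $X^0$ is strictly increasing. Thus $\tW\wto W$. As
$BV$ embeds compactly in $L^2$, there are numbers $\omega_\ep\to0$ such that
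\begin{equation}\label{eq:omega}
|\langle\tW-W,f\rangle|\le\omega_\ep\|f\|_{BV}\qquad
\text{for all $1$-periodic }f\in BV .
\end{equation}

\subsection{The limit in mass coordinates}

Let
\[
F(t,y)=\int_0^y(Z^0+tW)\,dy',
\]
and let $G(t,\cdot)$ be the convex envelope of $F(t,\cdot)$ on $\R$. The
function $F(t,\cdot)$ is the sum of a continuous periodic function and a
quadratic polynomial with leading coefficient $(L-M)/2>0$. Hence $G$ is finite,
and $Q=F-G\ge0$ is continuous and $1$-periodic in $y$. The envelope is affine on
each component of the open set
\[
\Omega_t=\{y:\ Q(t,y)>0\}.
\]
It is not affine on $\R$, so these components are bounded intervals.

Moreover, $G(t,y)$ is an infimum of convex combinations of values of
$F(t,\cdot)$, each of which is affine in $t$. So \emph{$Q$ is convex in $t$}.
Since $F(0,\cdot)$ is convex, $Q(0,\cdot)=0$. Using left derivatives, we define
\[
Z=\py G,\qquad X=My+Z,\qquad P=\pt Q,\qquad U=W-\py P,
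\]
the last two for $t>0$. We write $D_hf(t)=(f(t)-f(t-h))/h$.

\begin{lem}\label{lem:limit}
We have $X(t,y+1)=X(t,y)+L$, $X(0)=X^0$ and $X\in\mathrm{Lip}([0,T];L^2(0,1))$,
with $\pt X=U$. The function $P$ belongs to $L^\infty_tH^1_y$, is nonnegative,
and is nondecreasing in $t$. For every $t>0$:
\begin{enumerate}
\item[(i)] $\{P(t,\cdot)>0\}=\Omega_t$;
\item[(ii)] $Z(t,\cdot)$ and $U(t,\cdot)$ are constant on each component of
$\Omega_t$;
\item[(iii)] $Z(t,\cdot)-tU(t,\cdot)$ is nondecreasing, up to a null set.
\end{enumerate}
\end{lem}

\begin{proof}
The function $Q(\cdot,y)$ is convex, nonnegative and zero at $t=0$. Hence $Q$
and $P$ are nondecreasing in $t$, and $P\ge Q/t$. If $Q(t,y)=0$, then
$Q(\cdot,y)=0$ on $[0,t]$. This gives (i).

By definition, $Z+\py Q=Z^0+tW$. The measure $dZ(t)$ is nonnegative and vanishes
on $\Omega_t$. Therefore, with integrals over one period,
\[
\|Z(t)-Z(s)\|^2-(t-s)\langle W,Z(t)-Z(s)\rangle
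=\int\big(Q(t)-Q(s)\big)\,d\big(Z(t)-Z(s)\big)\le0 .
\]
It follows that $\|D_hZ\|\le\|W\|$ and $\|\py D_hQ\|\le2\|W\|$. Since $D_hQ(t)$
vanishes outside $\Omega_t$, it is bounded in $H^1$. As $h\downarrow0$ we obtain
$D_hQ(t)\wto P(t)$ in $H^1$ and $D_hZ(t)\wto U(t)$ in $L^2$. This proves the
regularity statements, and shows that $Q$ is continuous in $(t,y)$.

A compact interval contained in $\Omega_t$ is contained in $\Omega_{t-h}$ for
small $h$. On it, $Z(t)$ and $D_hZ(t)$ are constant. Hence so is $U(t)$, which
proves (ii).

Finally, $Z-tU$ is the derivative in $y$ of $F(0,\cdot)+tP-Q$. By (i) and (ii),
this continuous function equals $F(0,\cdot)$ outside $\Omega_t$ and is affine on
each component of $\Omega_t$. It is thus obtained from the convex function
$F(0,\cdot)$ by replacing some arcs by their chords. It is the supremum of
$F(0,\cdot)$ and of the lines carrying these chords, and so it is convex.
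\end{proof}

By (i) and (ii), we have the two identities
\begin{equation}\label{eq:orth}
\int P\,dZ=0,\qquad\langle\py P,U\rangle=0 .
\end{equation}

\subsection{Strong convergence in mass coordinates}

\begin{prop}\label{prop:conv}
As $\ep\to0$,
\[
X_\ep\to X\ \text{ in }C([0,T];L^2_y),\qquad
U_\ep\to U\ \text{ in }L^2_{t,y},\qquad
P_\ep\to P\ \text{ in }L^2_tL^\infty_y .
\]
\end{prop}

\begin{proof}
The difference $e=X_\ep-X$ is periodic, bounded in $L^2$, and has total
variation at most $2L$ over a period. By \eqref{eq:main} and
Lemma~\ref{lem:limit},
\[
\frac12\frac d{dt}\|e\|^2=\langle\tW-W,e\rangle+\int(\tP-P)\,de .
\]
The first term on the right is $O(\omega_\ep)$. For the second, put
$Z_\ep=X_\ep-M_\ep y$, so that $dZ_\ep=(1-\re)\,dX_\ep\ge0$. Up to an error
$O(\ep+|M_\ep-M|)$, this term equals
\[
\int(P_\ep-P)\,(dZ_\ep-dZ)\le\int P_\ep\,dZ_\ep
=\frac1{M_\ep}\int_\T(1-\re)\pi_\ep(\re)\,dx\le C\ep^{1/\beta}.
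\]
Here we used the signs of $P_\ep$, $P$, $dZ_\ep$ and $dZ$, then \eqref{eq:orth}
and \eqref{eq:small}. Since $e(0)\to0$, the positions converge.

Consequently $U_\ep\wto U$ in $L^2_{t,y}$. Multiplying the equation in
\eqref{eq:main} by $U_\ep$, we get
\[
\int_0^T\|U_\ep\|^2dt=\langle\tW,X_\ep(T)-X_\ep(0)\rangle
+\frac1{M_\ep}\int_0^T\!\!\int_\T\pi_\ep(\re)\px\ue\,dx\,dt
-\big\langle r_\ep,\py\big(X_\ep(T)-X_\ep(0)\big)\big\rangle .
\]
The last two terms tend to zero, by \eqref{eq:small} and because
$r_\ep=O(\ep)$. By \eqref{eq:orth}, the first tends to
\[
\langle W,X(T)-X(0)\rangle=\int_0^T\langle W,U\rangle\,dt=\int_0^T\|U\|^2dt .
\]
So the convergence of $U_\ep$ is strong.

Finally, $\py(\tP-P)=(\tW-W)-(U_\ep-U)$. Applying \eqref{eq:omega} to indicator
functions of intervals, we see that the oscillation of $(P_\ep-P)(t,\cdot)$ is
at most $C(\omega_\ep+\ep)+\|U_\ep(t)-U(t)\|$. We conclude by recalling that
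$\min_yP=0$ and $0\le\min_yP_\ep\le C\ep$.
\end{proof}

\subsection{Eulerian variables and entropy conditions}

\begin{proof}[Proof of parts 2 and 3b of Theorem \ref{thm:2}]
\emph{The limit solution.} Let $m(t,\cdot)$ be the generalized inverse of
$X(t,\cdot)$. Since $Z$ is nondecreasing, $Mm$ is nondecreasing and
$1$-Lipschitz in $x$, and $m(t,X(t,y))=y$. By Lemma~\ref{lem:limit}(iii),
$X-tU$ has a left-continuous representative $Y$ such that $Y-My$ is
nondecreasing in $y$. We define the $L$-periodic functions
\[
\rho=M\px m,\qquad\pi=MP(t,m),\qquad u=\frac{x-Y(t,m)}{t}.
\]
Then $0\le\rho\le1$ and $u(t,X)=U$ a.e. For periodic $f\in L^1$ and bounded
$\phi$,
\begin{equation}\label{eq:cv}
\int_\T\rho\,f(m)\,\phi\,dx=M\int_0^1f\,\phi(X)\,dy .
\end{equation}
In particular $\sqrt\rho\,u\in L^\infty_tL^2_x$. The chain rule gives
$\px\pi=\rho\,\py P(t,m)\in L^\infty_tL^2_x$, and hence
$\rho u+\px\pi=\rho\,W(m)$.

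On each component of $\Omega_t$ we have $X=My+\text{const}$. So $\rho=1$ where
$\pi>0$, which is \eqref{eq:constraint}. The function $Y(t,m)-Mm=x-tu-Mm$ is
nondecreasing in $x$, which is \eqref{eq:Oleinik}. By periodicity, the
oscillation of $u(t,\cdot)$ is at most $L/t$. Thus $u$ is bounded for
$t\ge\tau>0$.

For a test function $\phi$, write $\Phi=\phi(t,X)$, so that
$\pt\Phi=(\pt\phi+u\px\phi)(t,X)$. For $q=\rho f(m)$, with $f=1$ or $f=W$,
formula \eqref{eq:cv} gives
\[
\int_0^T\!\!\int_\T q\,(\pt\phi+u\px\phi)\,dx\,dt
=M\int_0^T\langle f,\pt\Phi\rangle\,dt=-M\langle f,\phi(0,X^0)\rangle .
\]
In view of \eqref{eq:data}, this is \eqref{eq:weak}.

\emph{Convergence.} Formula \eqref{eq:cv} also holds for $\ep>0$. By
Proposition~\ref{prop:conv}, the functions $\re$, $\re\ue$, $\re\ue^2$ and
$\re\pi_\ep(\re)$ therefore converge in $\mathcal D'$ to $\rho$, $\rho u$,
$\rho u^2$ and $\rho\pi=\pi$. For $\phi\in C^\infty_c((0,T)\times\T)$, the
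identity $V_\ep=-\pt P_\ep$ gives
\begin{equation}\label{eq:Lambda}
\iint\re\lambda_\ep(\re)\px\ue\,\phi
=M_\ep^2\iint P_\ep\,\pt\big[\phi(t,X_\ep)\big]
\longrightarrow M^2\iint P\,\pt\Phi=\iint\pi\,(\pt\phi+u\px\phi).
\end{equation}
By \eqref{eq:small}, we may remove the factor $\re$ in front of $\pi_\ep(\re)$
and of $\lambda_\ep(\re)\px\ue$. With the bounds of part 1, this proves the
convergences of part 2.

\emph{Entropy inequality.} Let $\nu_h=M\rho\,(D_hP)(t,m)$ for $t>h$. Since $P$
is nondecreasing in $t$, the function $\nu_h$ is nonnegative, and its integral
is at most $M^2\|P\|_{L^\infty}$. As $h\downarrow0$,
\[
\iint\nu_h\,\phi=M^2\iint\Phi\,D_hP\longrightarrow-M^2\iint P\,\pt\Phi .
\]
So $\nu_h\wto-\Lambda$ by \eqref{eq:Lambda}, and $\Lambda\le0$. Along a
subsequence, $S'(u)\nu_h$ converges to a Radon measure $\Lambda_S$ on
$(0,T)\times\T$, with $|\Lambda_S|\le\mathrm{Lip}_S|\Lambda|$.

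By the convexity of $S$,
\[
D_h[S(U)]\le S'(U)\,D_hU=-S'(U)\,\py D_hP .
\]
The function $D_hP(t)\in H^1$ vanishes outside $\Omega_t$. On each component of
$\Omega_t$, the factor $S'(U)$ is constant and $\py\Phi=M\px\phi(t,X)$. Take
$\phi\ge0$, multiply by $M\Phi$, and integrate by parts on each component. We
obtain
\[
M\iint\Phi\,D_h[S(U)]\le M^2\iint S'(U)\,D_hP\;\px\phi(t,X)
=\iint S'(u)\,\nu_h\,\px\phi .
\]
The left-hand side tends to
$-M\iint S(U)\,\pt\Phi=-\iint\rho S(u)(\pt\phi+u\px\phi)$. The right-hand side
tends to $\iint\px\phi\,d\Lambda_S$. This is \eqref{eq:ent}.

\emph{Part 3b.} The bounds were proved in Section~\ref{Sec:OSL}. They show that
the functions $\ue(t)$ lie in a fixed compact subset of $L^2(\T)$. Also,
$\re(t)\wto\rho(t)$ for every $t$, by Proposition~\ref{prop:conv}. Hence
$(\re-\rho)\ue\to0$ in $\mathcal D'$, and so $\rho\bar u=\lim\re\ue=\rho u$. The
inequality $\px\ue\le A$ passes to the limit. Theorem~\ref{thm:2} is proved.
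\end{proof}

\section{Appendix}

We prove Proposition~\ref{prop:false}. Nothing above depends on it. Recall that
$\pi_\ep=\ep\pi_1$ and $\lambda_\ep=\ep\lambda_1$.

\begin{proof}[Proof of (i)]
Take $\re^0=\frac12$ and $\ue^0=\ep^{-1/4}\chi(x/\sqrt\ep)$ on
$(-\frac L2,\frac L2)$, where $\chi\not\equiv0$ is smooth with compact support
in this interval. Then $\ue^0\wto0$ in $L^2$ and
$\lambda_\ep(\re^0)\px\ue^0=O(\ep^{1/4})$. Since $\ue$ is continuous up to
$t=0$, we have $\|\ue\|_{L^\infty_{t,x}}\ge c\,\ep^{-1/4}$. In particular, no
subsequence converges weakly-* in $L^\infty$.
\end{proof}

\begin{proof}[Proof of (ii)]
We first find one smooth solution, for $\ep=1$, that violates $\px u\le1/t$.
Suppose that there is none. Fix a smooth function $\psi\ge0$ on $\T$, not
identically zero, that vanishes near $0$. For small $\eta,\delta>0$, take
$u^0=2\psi'$ and a smooth density $\rho^0\le\frac12$ such that
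\[
\rho^0=\tfrac12\ \text{ outside }(-\delta,\delta),\qquad
\min\rho^0=\rho^0(0)=\pi_1^{-1}(\eta).
\]
Then $\rho^0u^0=\psi'$, and $B=\max(\lambda_1(\rho^0)\px u^0)>0$ does not depend
on $\eta$ or $\delta$. Let $\hat\rho$, $\hat u$, $\hat\pi$ be the values of
$\rho$, $u$, $\pi_1(\rho)$ at time $t$ on the trajectory starting from $\xi$.

By \eqref{eq:max}, $\pt\hat\pi\ge-B$. So $\hat\pi\ge\eta/2$ at time
$t_1=\eta/(2B)$. The assumed inequality $\px u\le1/t$ means that $t\hat\rho$ is
nondecreasing in time. Hence, at time $t_2=\max\{t_1,L^2/\eta\}$, we have
$\hat\rho\ge c_\eta>0$, with $c_\eta$ independent of $\delta$.

The total momentum is zero, so the same inequality gives $|u|\le L/t$. By
\eqref{eq:W},
\[
\partial_\xi\big(\hat\pi(t,\xi)-\hat\pi(0,\xi)\big)=\rho^0(u^0-\hat u)
\ge\psi'(\xi)-L/t .
\]
Integrate from $0$ to $\xi\in[0,L]$, and use $\hat\pi(t,0)>0$ and
$\hat\pi(0,0)=\eta$. For $\xi$ outside $(-\delta,\delta)$ we find
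$\hat\pi(t_2,\xi)\ge\pi_1(\frac12)+\psi(\xi)-2\eta$. Therefore
\[
L=\int_\T\frac{\rho^0(\xi)}{\hat\rho(t_2,\xi)}\,d\xi
\le\int_\T\frac{d\xi}{2\,\pi_1^{-1}\big(\pi_1(\frac12)+\psi(\xi)-2\eta\big)}
+\frac\delta{c_\eta}.
\]
The last integral is smaller than $L$ for $\eta=0$, hence also for some small
$\eta>0$. Letting $\delta\to0$ gives a contradiction.

So there is a smooth solution $(\rho,u)$ with $t_*\px u(t_*,x_*)>1$ at some
point. Given $\ep\in(0,1]$, let $n=\lceil(t_*/(T\ep))^{1/2}\rceil$ and
$\sigma=\ep n^2$. Then $t_*/T\le\sigma\le C$, and
\[
\re(t,x)=\rho(\sigma t,nx),\qquad\ue(t,x)=\frac\sigma n\,u(\sigma t,nx)
\]
solve \eqref{eq:NS}. The inequality $\px\ue\le1/t$ fails at time
$t_*/\sigma\le T$. The densities $\re^0$ have a fixed mass and converge weakly
to a constant. The functions $\ue^0$, $\px\pi_\ep(\re^0)$ and
$\lambda_\ep(\re^0)\px\ue^0$ tend to zero uniformly.
\end{proof}

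\begin{proof}[Proof of (iii)]
Let $g$ be an even function on $\T$, smooth and positive away from $0$, and
equal to $|x|$ near $0$. Set
\[
g_\ep=(g^2+\kappa_\ep^2)^{1/2},\qquad\re^0=\pi_1^{-1}(g_\ep),\qquad
0<\kappa_\ep\le\ep .
\]
Then $\px\pi_\ep(\re^0)=\ep g_\ep'\to0$ uniformly, and
$\re^0\to\rho^0=\pi_1^{-1}(g)$ uniformly. Near $0$ we have
$\rho^0\le C|x|^{1/\alpha}$, so $|g'|^2/\rho^0$ is not integrable. By Fatou's
lemma we can choose $\kappa_\ep$ so small that
$\int_{-\ep}^\ep|g_\ep'|^2/\re^0\,dx\ge\ep^{-3}$. Then
$\|\py P_\ep(0)\|_{L^2(J)}\to\infty$ for every neighbourhood $J$ of $y=0$.

Let $\ue^0=u^0$ be a fixed smooth odd function. All the hypotheses hold,
$W=u^0(X^0)$, and $F(t,\cdot)$ is even. If $\int_0^{L/2}\rho^0u^0\,dx$ is
sufficiently negative, then $F(\frac T2,\pm\frac12)<0=F(\frac T2,0)$. This means
that $0\in\Omega_{T/2}$. By Lemma~\ref{lem:limit}, $P\ge c>0$ on
$[\frac T2,T]\times J$, for some neighbourhood $J$ of $0$.

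By Proposition~\ref{prop:conv}, for small $\ep$ there are times $t_\ep$ at which
$P_\ep\ge c/2$ on $J$. At these times $\re(t_\ep,X_\ep)\ge\frac12$ on $J$, and
so
\[
\|\px\pi_\ep(\re)(t_\ep)\|_{L^2_x}^2\ge\frac{M_\ep}2\,\|\py P_\ep(t_\ep)\|^2_{L^2(J)} .
\]
The right-hand side tends to infinity, because
$\py P_\ep(t)-\py P_\ep(0)=U_\ep(0)-U_\ep(t)$ is bounded in $L^2$.
\end{proof}

\end{document}
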